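# Fast collisions of breathers in the two-dimensional O(3) nonlinear sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Head-on collisions of localized fields of arbitrary amplitude in the (2+1)-dimensional anisotropic O(3) nonlinear sigma model are described, with error bounds, at all sufficiently high speeds. It is proved that sine-Gordon breathers pass through each other. Breathers with isospin rotation also separate, but generically leave a boost-invariant wake whose share of the energy does not vanish as the speed tends to that of light. For small amplitudes this loss is proved to be permanent. In a mixed collision only the sine-Gordon breather is deformed.

## I. Introduction

The subject of this paper is the collision of two fast breathers in the (2+1)-dimensional anisotropic O(3) nonlinear sigma model (NSM). Shokirov [1] simulated such collisions at three speeds, up to $0.707$. He observed merging, reflection, passage and destruction, and left their theoretical description open. We give a rigorous description for all sufficiently high speeds.

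Let $S=(s_1,s_2,s_3)=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$ and $N=(0,0,1)$. With the anisotropy constant scaled to 1, the Euler-Lagrange equations are

$$S_{tt}-S_{xx}+(|S_t|^2-|S_x|^2)S=G(S),\qquad G(S)=S_{yy}+|S_y|^2S+s_3(N-s_3S).\tag{1}$$

The energy density is $\frac12(|S_t|^2+|\nabla S|^2+1-s_3^2)$. For constant $\varphi$, the angle $2\theta$ satisfies the sine-Gordon (SG) equation.

We call a *pulse* any smooth field $\Phi(t,x,y)\in S^2$ equal to $N$ outside the square $|x|,|y|\le R$. It serves only to prescribe Cauchy data. A pulse is of *SG type* if $\varphi$ is constant and $\theta$ is a smooth real function vanishing outside the square. Our main examples are the trial breathers of [1,2], taken with constant width and frequency and cut off at large distance:

$$\frac{s_1+is_2}{1+s_3}=\beta\,\kappa(x)\kappa(y)\,\frac{\sin(\Omega t+\vartheta)}{\cosh\lambda x\,\cosh\lambda y}\,e^{i(\chi-\omega t)}.\tag{2}$$

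Here $\beta,\lambda,\Omega>0$ and $\kappa(x)=\kappa_0(x/R)$, where $\kappa_0$ is a fixed smooth even function supported in $[-1,1]$, with $0\le\kappa_0\le\kappa_0(0)=1$. The isospin rotates with frequency $\omega$, and $\omega=0$ gives the SG type.

**Initial data.** Let $\gamma=(1-v^2)^{-1/2}$. Fix $d\ge R$ and put
$$\ell=d+R+1,\qquad L=\ell+d+R,\qquad (t',x')=\gamma(t,x).$$
At $t'=\ell$ the solution $S$ has the Cauchy data of two Lorentz-boosted pulses:

$$\begin{aligned}&\Phi_1\big(t'-\ell-v(x'+d),\ x'+d-v(t'-\ell),\ y\big),&&x\le0,\\ &\Phi_2\big(t'-\ell+v(x'-d),\ x'-d+v(t'-\ell),\ y\big),&&x\ge0.\end{aligned}\tag{3}$$

**Limit fields.** Put $\xi=t'-x'$, $\zeta=t'+x'$ and $z_0=\ell+d$. At $v=1$ the fields (3) become
$$A_1(\xi,y)=\Phi_1(\xi-z_0,z_0-\xi,y),\qquad A_2(\zeta,y)=\Phi_2(\zeta-z_0,\zeta-z_0,y).$$
For each $y$ these are two loops on $S^2$ based at $N$. Define $U(\xi,\zeta,y)$ by

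$$U_{\xi\zeta}+(U_\xi\cdot U_\zeta)U=0,\qquad U=A_1\ \ (\zeta\le\ell),\qquad U=A_2\ \ (\xi\le\ell).\tag{4}$$

This is the limit problem found for kinks in 1+1 dimensions by Ahlqvist, Eckerle and Greene [3]. The outgoing profiles and the field left between them are
$$A_1^+(\xi,y)=U(\xi,L,y),\qquad A_2^+(\zeta,y)=U(L,\zeta,y),\qquad P(y)=U(L,L,y).$$

Introduce proper time and rapidity by $t=\tau\cosh Y$, $x=\tau\sinh Y$. The *wake* is the boost-invariant solution $W(\tau,y)$ of (1) that starts from $P$:

$$W_{\tau\tau}+\tau^{-1}W_\tau+|W_\tau|^2W=G(W),\qquad W=P+O(\tau^2)\quad(\tau\to0).\tag{5}$$

It is constructed for all $\tau>0$ in subpart 2.4. Its energy per unit rapidity is
$$\mathcal E(\tau)=\frac\tau2\int\big(|W_\tau|^2+|W_y|^2+1-W_3^2\big)\,dy.$$

The pulses travel at $|Y|=\log\gamma+O(1)$. Let $En(\tau,D)$ be the energy of $S$ that crosses the surface of proper time $\tau$ within $|Y|\le\log\gamma-D$, that is, away from both pulses. The total energy is
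$$\gamma(I_1+I_2)+O(\gamma^{-1}),\qquad I_1=\iint|\partial_\xi A_1|^2d\xi\,dy,\quad I_2=\iint|\partial_\zeta A_2|^2d\zeta\,dy.$$
Errors are measured by $|f|_{\tau,Y}=\|(f,\tau f_\tau,f_Y,\tau f_y)(\tau,Y,\cdot)\|_{H^1(\mathbb R)}$. Constants may depend on the pulses and on $d$, but never on $\gamma$.

**Theorem 1.** *For any two pulses there is $\tau_*\in(0,1]$ such that the following holds for all large $\gamma$.*

*(a) The solution is smooth for $t'\ge\ell$, $t^2-x^2\le\tau_*^2$, and*
$$|S-U|_{\tau,Y}\le C\tau^2\qquad(L/\gamma\le\tau\le\tau_*,\ Y\in\mathbb R).$$
*For $L^2/\gamma\le t\le\tau_*^2\gamma/(2L)$, the slabs $\ell\le\xi\le L$ and $\ell\le\zeta\le L$ carry the energies $\gamma I_1+O(t)$ and $\gamma I_2+O(t)$. Thus the pulses neither merge nor reflect on impact.*

*(b) For every $T\ge\tau_*$ there are $C_T,D_T$ such that $S$ extends smoothly to $\tau_*\le\tau\le T$, $|Y|\le\log\gamma-D_T$. In this region*
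$$|S-W|_{\tau,Y}\le C_T\,(e^{|Y|}/\gamma)^{1/4}.$$

*(c) If $P\not\equiv N$, then $\mathcal E(\tau)>0$, and $\mathcal E$ has a limit in $(0,\infty]$ as $\tau\to\infty$. For fixed $\tau\ge\tau_*$ and $D_\tau\le D\le\log\gamma$,*
$$\gamma^{-1}En(\tau,D)=e^{-D}\big(\mathcal E(\tau)+O(e^{-D/4})\big)+O(e^D\gamma^{-2}).\tag{6}$$
*If $P\equiv N$, as for a single pulse, then $\gamma^{-1}En(\tau,D)=O(e^{-3D/2})$.*

*(d) Suppose that the $C^{20}$ norms of $\Phi_j-N$ on $|t|\le R$ are small enough, depending on $R$ and $d$. Then $S$ is smooth for all future times and $\mathcal E$ is bounded. Formula (6) holds uniformly in $1\le\tau<\infty$, with $O(e^{-D/4})$ replaced by a quantity tending uniformly to zero as $D\to\infty$.*

For a fixed large $D$, formula (6) shows that when $P\not\equiv N$ the wake takes a fraction of the total energy that stays bounded below as $v\to1$.

Part II proves Theorem 1. Parts III–VI apply it to the four kinds of collision simulated in [1]: two SG breathers, two rotating breathers, two oppositely rotating breathers, and one breather of each kind. The last part compares the results with earlier work and states their limits.

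## II. Interaction of fast pulses of arbitrary form

We use the standard local theory of semilinear wave equations: finite propagation speed, Lipschitz dependence on the data in Sobolev algebras, and continuation while the field and its first derivatives stay bounded. Equations (1) and (4) preserve $|S|=1$, since $|S|^2-1$ satisfies a linear homogeneous equation.

**2.1. The overlap.** Equation (4) gives the conservation laws [7]
$$|U_\xi|=|\partial_\xi A_1|,\qquad |U_\zeta|=|\partial_\zeta A_2|.\tag{7}$$
Picard iteration in $C^1$ can therefore be repeated on squares of a fixed size. Hence the characteristic problem has a unique global smooth solution, depending smoothly on $y$ (compare [8]). By (7), $U_\xi=0$ for $\xi\notin(\ell,L)$ and $U_\zeta=0$ for $\zeta\notin(\ell,L)$.

Put $f=S-U$. Then $f_{t't'}-f_{x'x'}-\gamma^{-2}f_{yy}$ equals
$$(|U_{t'}|^2-|U_{x'}|^2)U-(|S_{t'}|^2-|S_{x'}|^2)S+\gamma^{-2}\big(U_{yy}+|S_y|^2S+s_3(N-s_3S)\big).$$
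Let $M=\|(f,f_{t'},f_{x'},\gamma^{-1}f_y)\|_{H^8(\mathbb R^2)}$. For $\ell\le t'\le L^2$ and $M\le1$, the displayed expression has $H^8$ norm at most $C(M+\gamma^{-2})$. Initially $M=O(1-v)=O(\gamma^{-2})$. The energy inequality and Gronwall's lemma give existence and $M\le C\gamma^{-2}$ on this interval. By the equation and Sobolev embedding, all derivatives of $f$ in $(t',x',y)$ of order at most five are $O(\gamma^{-2})$.

Set $\tau_0=L/\gamma$. The surface $\tau=\tau_0$ is $\xi\zeta=L^2$. On it $S=U=N$ unless $\xi,\zeta\ge1$ and $|y|\le R+\tau_0$. This remaining piece is bounded independently of $\gamma$ and lies in $\ell\le t'\le L^2$. So the estimate just obtained controls all the data at $\tau=\tau_0$.

**2.2. An energy inequality.** Put
$$\sigma=\log\tau,\quad \partial_\pm=\partial_\sigma\pm\partial_Y,\quad p=\log\xi=\sigma-Y+\log\gamma,\quad q=\log\zeta=\sigma+Y+\log\gamma.$$
Equation (1) becomes
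$$\partial_+\partial_-S+(\partial_+S\cdot\partial_-S)S=\tau^2G(S).\tag{8}$$

With $\partial^\alpha$ denoting derivatives in $(Y,y)$, define
$$\|g\|_{Y_0}^2=\sum_{|\alpha|\le4}\iint\frac{|\partial^\alpha g|^2}{\cosh(Y-Y_0)}\,dY\,dy,\qquad [f]_{Y_0}=\|(f,f_\sigma,f_Y,\tau f_y)\|_{Y_0}.$$
A star in place of $Y_0$ means the supremum over $Y_0$. The norm $\|\cdot\|_*$ is equivalent to the supremum of the $H^4$ norms over strips of unit width in $Y$. Consequently
$$\|gh\|_{Y_0}\le C\|g\|_*\|h\|_{Y_0},\qquad |f|_{\tau,Y_0}\le C[f]_{Y_0}.$$

**Lemma 1.** *Let*
$$f_{\sigma\sigma}-f_{YY}-\tau^2f_{yy}=K_1\partial_+f+K_2\partial_-f+F,\tag{9}$$
*where the matrices $\partial^\alpha K_j$, $|\alpha|\le4$, are bounded. Suppose that $K_1$ is supported in $0\le p\le\log L$ and $K_2$ in $0\le q\le\log L$. Then for $\sigma\ge\sigma_1$*
$$[f]_{Y_0}(\sigma)\le Ce^{\frac32(\sigma-\sigma_1)}[f]_{Y_0}(\sigma_1)+C\int_{\sigma_1}^\sigma e^{\frac32(\sigma-\sigma')}\|F(\sigma')\|_{Y_0}\,d\sigma',$$
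*where $C$ depends only on $L$ and the bounds for $K_j$.*

The exponent $3/2$ does not depend on the size of $K_j$. This is what allows arbitrary amplitudes.

*Proof.* We use a ghost weight in the sense of Alinhac [9]. Choose a bounded smooth $h$ with $h'\ge0$ and $h'=1$ on $[0,\log L]$. Put $g=(\partial^\alpha f)_{|\alpha|\le4}$ and
$$e=\tfrac12\big(|g|^2+|g_\sigma|^2+|g_Y|^2+\tau^2|g_y|^2\big),\qquad m=\frac{\exp(-\Lambda h(p)-\Lambda h(q))}{\cosh(Y-Y_0)}.$$
Integration by parts gives
$$\begin{aligned}\frac d{d\sigma}\iint me=\iint m\Big\{&-\Lambda h'(p)(e+g_\sigma\cdot g_Y)-\Lambda h'(q)(e-g_\sigma\cdot g_Y)\\&+\tanh(Y-Y_0)\,g_\sigma\cdot g_Y+g\cdot g_\sigma+\tau^2|g_y|^2\\&+g_\sigma\cdot(g_{\sigma\sigma}-g_{YY}-\tau^2g_{yy})\Big\}.\end{aligned}$$
The terms containing $K_1,K_2$ contribute to the last line at most
$$\tfrac12|g_\sigma|^2+C_0h'(p)|\partial_+g|^2+C_0h'(q)|\partial_-g|^2.$$
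Since $e\pm g_\sigma\cdot g_Y\ge\frac12|\partial_\pm g|^2$, the first line absorbs the last two terms when $\Lambda=2C_0$. The second line together with $\frac12|g_\sigma|^2$ is at most $3e$.

Thus $Q=\iint me$ satisfies $Q'\le3Q+C\|F\|_{Y_0}Q^{1/2}$. As $Q$ is comparable to $[f]_{Y_0}^2$, the lemma follows. ∎

**2.3. Separation of the pulses.** For $\tau\ge\tau_0$ we have $\xi\ge L$ or $\zeta\ge L$. Hence $\partial_+U\cdot\partial_-U=0$ and $\partial_+\partial_-U=0$. All derivatives of $U$ in $(p,q,y)$ are bounded, and $U=N$ for $|y|\ge R$.

By (8), $f=S-U$ satisfies (9) with
$$K_1z=-(\partial_-U\cdot z)U,\qquad K_2z=-(\partial_+U\cdot z)U,$$
$$\begin{aligned}F=F(U,f)={}&-(\partial_-U\cdot\partial_+f+\partial_+U\cdot\partial_-f)f-(\partial_+f\cdot\partial_-f)S\\&+\tau^2\big(U_{yy}+|S_y|^2S+s_3(N-s_3S)\big).\end{aligned}\tag{10}$$
The support conditions hold because $\partial_-U=2\xi U_\xi$ and $\partial_+U=2\zeta U_\zeta$.

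If $\tau\le1$ and $[f]_*\le1$, then $\|F\|_*\le C(\tau^2+[f]_*^2)$. Subpart 2.1 gives $[f]_*\le C\tau_0^2$ at $\tau_0$. Since $2>3/2$, Lemma 1 yields
$$[f]_*(\sigma)\le C_1\tau^2+C\int_{\log\tau_0}^\sigma e^{\frac32(\sigma-\sigma')}[f]_*^2\,d\sigma'.$$
As long as $[f]_*\le2C_1\tau^2$, the last term is at most $CC_1^2\tau^4$. This is less than $\frac12C_1\tau^2$ for $\tau\le\tau_*$, with $\tau_*$ small and independent of $\gamma$. By continuity the solution exists up to $\tau_*$, and
$$[S-U]_*\le C\tau^2\qquad(\tau_0\le\tau\le\tau_*).\tag{11}$$

Consider the slab $\ell\le\xi\le L$ at a time $t$ in the range given in (a). There $\tau_0^2\le\tau^2\le2Lt/\gamma\le\tau_*^2$. The energy of the slab is
$$\gamma\iint(|S_\xi|^2+|S_\zeta|^2)\,d\xi\,dy+O(\gamma^{-1}).$$
By (11), $S_\xi=\partial_\xi A_1^++O(\tau^2)$ and $S_\zeta=O(\tau^2)$ in $L^2_y$. By (7), the energy is therefore $\gamma I_1+O(t)$. The other slab is treated in the same way. This proves (a).

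**2.4. Formation of the wake.** If $[f]_*$ and $[\tilde f]_*$ are $O(\tau^2)$, then (10) and the product inequality give
$$\|F(U,f)-F(U,\tilde f)\|_{Y_0}\le C\tau[f-\tilde f]_{Y_0}.\tag{12}$$
The factor $\tau$ has a bounded integral in $\sigma\le0$. So, by Gronwall's lemma, such a term changes only the constant in Lemma 1.

Let $W^\epsilon$ be the $Y$-independent solution with data $(P,0)$ at $\tau=\epsilon$. Subpart 2.3, with $P$ in place of $U$, gives $[W^\epsilon-P]_*\le C\tau^2$ on $[\epsilon,\tau_*]$, after decreasing $\tau_*$ if necessary. For $\epsilon'<\epsilon$, Lemma 1 and (12) give
$$[W^\epsilon-W^{\epsilon'}]_*\le C\epsilon^{1/2}\tau^{3/2}.$$
Hence $W^\epsilon$ converges to a solution $W$ with $[W-P]_*\le C\tau^2$. This is the precise meaning of (5). The same difference estimate proves uniqueness in this class.

The vectors $W_\tau\pm W_y$ are orthogonal to $W$, so (5) implies
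$$(\partial_\tau\mp\partial_y)|W_\tau\pm W_y|\le\tau^{-1}|W_\tau|+1.$$
The first derivatives thus stay bounded on every interval $[\tau_*,T]$, and $W$ is global. It equals $N$ for $|y|\ge R+\tau$.

**Lemma 2.** *Let each of the pairs $(S,U)$ and $(\tilde S,\tilde U)$ be either a collision with its limit field or the pair $(W,P)$. Put $f=S-U$ and $\tilde f=\tilde S-\tilde U$. Let $\Delta\le\log\gamma$, and suppose that $U=\tilde U$ wherever $|Y-Y_0|\le\sigma+\Delta$. Then*
$$[f-\tilde f]_{Y_0}\le Ce^{-\Delta/4}\qquad(\tau_0\le\tau\le\tau_*).$$

*Proof.* The difference satisfies (9). Its source is the term estimated in (12), plus
$$(K_1-\tilde K_1)\partial_+\tilde f+(K_2-\tilde K_2)\partial_-\tilde f+F(U,\tilde f)-F(\tilde U,\tilde f).$$
This expression is $O(\tau^2)$ in $\|\cdot\|_*$ and vanishes for $|Y-Y_0|<\sigma+\Delta$. Its norm $\|\cdot\|_{Y_0}$ is therefore at most
$$C\tau^2\min\{1,e^{-(\sigma+\Delta)/2}\}\le C\tau^{7/4}e^{-\Delta/4}.$$
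Since $7/4>3/2$, Lemma 1 bounds the difference by $C\tau^{3/2}\tau_0^{1/2}+C\tau^{7/4}e^{-\Delta/4}$. Finally $\tau_0^{1/2}\le Ce^{-\Delta/4}$. ∎

We have $U=P$ for $|Y|\le\sigma+\log(\gamma/L)$. Lemma 2 with $\Delta=\log(\gamma/L)-|Y_0|$ gives the estimate in (b) at $\tau=\tau_*$, in the norm $H^5\times H^4$ on unit strips.

On $[\tau_*,T]$, equation (8) is nondegenerate and invariant under translations in $Y$. Signals travel at most the distance $\log(T/\tau_*)$ in $Y$. If $D_T$ is large, the data in the relevant domain of dependence are close to those of $W$. Lipschitz dependence on the data then proves (b).

**2.5. Energy of the wake.** Let $P\not\equiv N$ and $E=\mathcal E/\tau$. Then
$$E'=-\tau^{-1}\int|W_\tau|^2dy\in[-2E/\tau,\,0].$$
For small $\tau$ we have $E>0$, because $P$ is not constant. So $E>0$ always. If $E$ does not tend to zero, then $\mathcal E\to\infty$.

Suppose that $E\to0$, and put $u=(W_1,W_2)$. Then $\|u\|_\infty^2\le CE$, so $W$ is eventually close to $N$. The equation for $u$ is
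$$u_{\tau\tau}+\tau^{-1}u_\tau-u_{yy}+u=-(|W_\tau|^2-|W_y|^2-|u|^2)u.$$
Hence $J=\int u\cdot u_\tau\,dy$ satisfies $|J|\le E$ and
$$J'=2\int|W_\tau|^2dy-2E+O(E/\tau+E^2).$$
For $\tilde{\mathcal E}=\tau E+J/2=\mathcal E\,(1+O(1/\tau))$ the leading terms of the derivative cancel, and
$$|(\log\tilde{\mathcal E})'|\le C(\tau^{-2}+E/\tau).$$
Since $E\to0$, this first gives $\tilde{\mathcal E}\le C\tau^{1/2}$, that is, $E\le C\tau^{-1/2}$. The right side is then integrable, so $\mathcal E$ has a finite positive limit.

For the true solution put
$$\mathcal E_\gamma(\tau,Y)=\frac\tau2\int\big(|S_\tau|^2+\tau^{-2}|S_Y|^2+|S_y|^2+1-s_3^2\big)dy,\qquad \Pi_\gamma(\tau,Y)=\int S_\tau\cdot S_Y\,dy.$$
As $\partial_t=\cosh Y\,\partial_\tau-\tau^{-1}\sinh Y\,\partial_Y$, the energy flux is
$$En(\tau,D)=\int_{|Y|\le\log\gamma-D}(\mathcal E_\gamma\cosh Y-\Pi_\gamma\sinh Y)\,dY.\tag{13}$$
By (b), $|\mathcal E_\gamma-\mathcal E|+|\Pi_\gamma|\le C(e^{|Y|}/\gamma)^{1/4}$, and integration gives (6). If $P\equiv N$, then $W\equiv N$ and both densities are quadratic in $S-N$. The exponent $1/4$ becomes $1/2$, which gives $O(e^{-3D/2})$. This proves (c).

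**2.6. Small amplitudes and infinite time.** Let $\eta$ bound the norms in (d). The initial errors and the inhomogeneous terms in 2.1 and 2.3 now contain a factor $\eta$. In particular,
$$\|F\|_*\le C\big([f]_*^2+\tau^2[f]_*+\tau^2\eta\big).$$
For small $\eta$ the solution therefore reaches $\tau=1$ with $[S-N]_*\le C\eta$.

For $\tau\ge1$ put $\psi=\tau^{1/2}(s_1,s_2)$ and $\Psi=(\psi,\psi_\tau,\psi_y,\tau^{-1}\psi_Y)$. Eliminating $s_3$ gives
$$\psi_{\tau\tau}-\tau^{-2}\psi_{YY}-\psi_{yy}+\psi=-\tfrac14\tau^{-2}\psi+\tau^{-1}\mathcal N.\tag{14}$$
Here $\mathcal N$ is a cubic form in $\Psi$ whose coefficients are smooth functions of $\tau^{-1/2}\psi$ and $1/\tau$. On an interval of existence $[1,T]$ define
$$M_1=\sup_\tau\tau^{-1/4}\|\Psi\|_*,\qquad M_2=\sup_Y\Big(\sup_\tau\|(\psi,\psi_\tau)\|_{H^2_y\times H^1_y}+\|(\psi,\psi_\tau,\psi_y)\|_{L^6_{\tau,y}}\Big).$$
We assume $M_1+M_2\le\eta^{1/2}$ and improve this to $C\eta$.

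*The bound for $M_1$.* We have $\|\Psi\|_\infty\le C\eta^{1/2}$, so Moser's product inequality gives $\|\mathcal N\|_*\le C\eta\|\Psi\|_*$. Let $n(\tau)$ be the norm equivalent to $\|\Psi\|_*$ obtained with the weight $1/\cosh\frac{Y-Y_0}4$. In the energy identity for (14), the derivative of the coefficient $\tau^{-2}$ has the favourable sign. The weight contributes at most $1/(4\tau)$ times the energy. Hence
$$n(\tau)\le C\eta+\int_1^\tau\Big(\frac{1/8+C\eta}{r}+\frac C{r^2}\Big)n(r)\,dr,$$
and $M_1\le C\eta$.

*The bound for $M_2$.* At fixed $Y$, write (14) as $\psi_{\tau\tau}-\psi_{yy}+\psi=F_0$, where $F_0=\tau^{-2}(\psi_{YY}-\psi/4)+\tau^{-1}\mathcal N$. The trace inequality and the bound for $M_1$ give
$$\|F_0\|_{H^1_y}\le C\eta\,\tau^{-7/4}+C\eta\,\tau^{-3/4}\|\Psi\|_{L^6_y}^2,\qquad \|\Psi\|_{L^6_{\tau,y}}\le C(M_2+\eta).$$
Hölder's inequality in time, with exponents $3/2$ and $3$, yields
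$$\int_\tau^T\|F_0\|_{H^1_y}\le C\eta\,\tau^{-1/12}.\tag{15}$$
We use the one-dimensional Strichartz inequality [11]
$$\big\|e^{i\tau\sqrt{1-\partial_y^2}}g\big\|_{L^6(\mathbb R^2)}\le C\|g\|_{H^{1/2}(\mathbb R)}.$$
Together with the energy inequality and Duhamel's formula, it gives $M_2\le C\eta$. By continuity both bounds persist, and $S$ is global.

By (15), the quantity $\frac12\int(|\psi_\tau|^2+|\psi_y|^2+|\psi|^2)dy$ varies by at most $C\tau^{-1/12}$ after the time $\tau$. It differs from $\mathcal E_\gamma$ by $O(1/\tau)$. Therefore, uniformly in $\gamma$ and $Y$,
$$|\mathcal E_\gamma(\tau,Y)-\mathcal E_\gamma(T,Y)|\le CT^{-1/12},\qquad|\Pi_\gamma(\tau,Y)|\le CT^{-3/4}\qquad(\tau\ge T\ge1).$$
By (b), the first bound also holds for $\mathcal E$. Choose $T$ large and use (b) on $[1,T]$. It follows that
$$\sup_{\tau\ge1}\big(|\mathcal E_\gamma-\mathcal E|+|\Pi_\gamma|\big)\to0\qquad\text{as }\log\gamma-|Y|\to\infty.$$
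Substitution in (13) proves (d). ∎

## III. Interaction of two sine-Gordon breathers

Let $S^{(j)}$ be the solution with data (3) in which only the pulse $\Phi_j$ is kept, the other being replaced by $N$. We take $\tau_*$ common to $S$, $S^{(1)}$ and $S^{(2)}$.

**Lemma 3.** *If $\Phi_2$ is of SG type and $\Phi_1$ is arbitrary, then $A_1^+=A_1$ and $P\equiv N$. Moreover,*
$$|S-S^{(1)}|_{\tau,Y}\le C\gamma^{-1/4}\qquad(L/\gamma\le\tau\le\tau_*,\ Y\ge0).$$

*Proof.* Write $A_2=\Gamma(\theta(\zeta,y))$, where $\Gamma(r)=(\sin r\cos\chi,\sin r\sin\chi,\cos r)$ and $\theta=0$ for $\zeta\notin(\ell,L)$. Solve
$$Z_{\xi r}+(Z_\xi\cdot Z_r)Z=0,\qquad Z(\xi,0,y)=A_1(\xi,y),\qquad Z(\ell,r,y)=\Gamma(r)$$
for all real $r$. The equation is preserved by any substitution $r=\theta(\zeta,y)$, monotone or not. By uniqueness, $U=Z(\xi,\theta(\zeta,y),y)$. Thus $U=A_1$ for $\zeta\ge L$, which gives $A_1^+=A_1$ and $P\equiv N$.

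The limit fields of $S$ and $S^{(1)}$ therefore agree for $Y\ge-\sigma-\log(\gamma/L)$. Apply Lemma 2 with $\Delta=\log(\gamma/L)+\min(Y_0,0)$. ∎

**Theorem 2.** *Two pulses of SG type, of any amplitudes and in any two meridian planes, pass through each other. For every $T$ and all large $\gamma$, the solution is smooth for $\tau\le T$. For $L/\gamma\le\tau\le T$,*
$$|S-S^{(1)}|_{\tau,Y}\le C_T\gamma^{-1/4}\quad(Y\ge0),\qquad |S-S^{(2)}|_{\tau,Y}\le C_T\gamma^{-1/4}\quad(Y\le0).$$

*Proof.* For $\tau\le\tau_*$ this is Lemma 3 and its mirror image. The proof of that lemma also gives closeness at $\tau_*$ in $H^5\times H^4$ on unit strips, for $Y\ge-\log(T/\tau_*)-2$.

The field $S^{(1)}$ stays in its meridian plane, and its angle solves
$$\theta_{\sigma\sigma}-\theta_{YY}-\tau^2\theta_{yy}=-\tfrac12\tau^2\sin2\theta.$$
At $\tau_*$, the norm $[\theta]_*$ is bounded, by (11) and because $\theta=0$ for $|y|\ge R+\tau_*$. The nonlinearity is globally Lipschitz. So the local energy inequalities for $\theta$ and its first derivatives bound $\theta$ in $H^2$ on unit strips, and hence in $L^\infty$, up to time $T$. Moser's inequality then bounds $[\theta]_*$, uniformly in $\gamma$.

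We conclude by Lipschitz dependence on the data, as at the end of 2.4. The case $Y\le0$ is symmetric. ∎

## IV. Interaction of rotating breathers

By Theorem 1, the question is whether $P\equiv N$. Since $y$ is only a parameter in (4), it suffices to examine the transverse edges of the pulses. There the loops are small, whatever the amplitude at the centre.

**4.1. Small loops.** Write $u=s_1+is_2$. For a closed plane curve $a$ put
$$\mathcal A(a)=\tfrac12\operatorname{Im}\oint\bar a\,da,\qquad\mathcal M(a)=\oint|a|^2da.$$
Thus $\mathcal A$ is the enclosed area. The next lemma extends to two different loops the fifth-order computation of Tao [4], which concerns a loop and its reverse.

**Lemma 4.** *Let the loops $A_j$ be based at $N$, with $u(A_j)=\varrho a_j+O(\varrho^3)$ in $C^1[\ell,L]$ as $\varrho\to0$. Then, in $C^1$,*
$$u(A_1^+)=e^{i\varrho^2\mathcal A(a_2)}u(A_1)+O(\varrho^5),\qquad u(A_2^+)=e^{i\varrho^2\mathcal A(a_1)}u(A_2)+O(\varrho^5),\tag{16}$$
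*and*
$$u(P)=\tfrac i2\varrho^5\big(\mathcal A(a_2)\mathcal M(a_1)+\mathcal A(a_1)\mathcal M(a_2)\big)+O(\varrho^7).\tag{17}$$

*Proof.* By (7), $u=u(U)$ is $O(\varrho)$ in $C^1$. Then (4) gives $u_{\xi\zeta}=O(\varrho^3)$, so $u=\varrho(a_1+a_2)+O(\varrho^3)$ in $C^1$. Substituting again,
$$u_{\xi\zeta}=-\varrho^3\operatorname{Re}(a_1'\bar a_2')\,(a_1+a_2)+O(\varrho^5).$$
Integrate in $\zeta$, using $\oint da_2=\oint a_2\,da_2=0$ and $\oint a_2\,d\bar a_2=-2i\mathcal A(a_2)$. The result is
$$\partial_\xi\big(u(A_1^+)-u(A_1)\big)=i\varrho^3\mathcal A(a_2)a_1'+O(\varrho^5).$$
The difference vanishes at $\xi=\ell$. This proves the first relation in (16), and the second is symmetric.

Equation (4) also implies
$$\partial_\zeta(s_3u_\xi-u\,\partial_\xi s_3)+\partial_\xi(s_3u_\zeta-u\,\partial_\zeta s_3)=0.$$
Put $\nu=s_3-1=\sqrt{1-|u|^2}-1$, so that $s_3\,du-u\,ds_3=d((1-\nu)u)+2\nu\,du$. The incoming curves are closed, and both outgoing curves run from $N$ to $P$. Integration over $[\ell,L]^2$ therefore gives the exact identity
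$$(1-\nu(P))\,u(P)=-\sum_{j=1}^2\Big(\int_{A_j^+}\nu\,du-\int_{A_j}\nu\,du\Big).$$
Now $\int_{A_j}\nu\,du=-\frac12\varrho^3\mathcal M(a_j)+O(\varrho^5)$. Multiplying a curve by a constant phase multiplies this integral by the same phase. The errors in (16) change it by $O(\varrho^7)$. This gives (17). ∎

**4.2. The breathers (2).** Take two pulses (2) with common $\lambda$ and $R$. Lemma 4 applies with
$$\varrho=\frac{2\kappa(y)}{\cosh\lambda y},\qquad a_j=b_j(z)e^{i(\chi_j-\omega_jz)},\qquad b_j=\beta_j\kappa(z)\frac{\sin(\Omega_jz+\vartheta_j)}{\cosh\lambda z},$$
where $z=\xi-z_0$ or $z=\zeta-z_0$. As $y$ varies, $\varrho$ takes all small positive values.

Put $n_j=\int b_j^2\,dz>0$ and $\mu_j=\int b_j^3e^{-i\omega_jz}dz$. A direct calculation, with one integration by parts, gives
$$\mathcal A(a_j)=-\tfrac12\omega_jn_j,\qquad\mathcal M(a_j)=-\tfrac{2i}3\omega_je^{i\chi_j}\mu_j.\tag{18}$$
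Hence
$$u(P(y))=-\frac{\omega_1\omega_2}6\big(n_2\mu_1e^{i\chi_1}+n_1\mu_2e^{i\chi_2}\big)\varrho^5+O(\varrho^7).\tag{19}$$

To evaluate $\mu_j$ we need
$$H(k)=\int\frac{e^{ikz}\,dz}{\cosh^3\lambda z}=\frac\pi{2\lambda}\,\frac{1+k^2/\lambda^2}{\cosh(\pi k/2\lambda)}=\frac\pi{2\lambda}\prod_{n\ge2}\Big(1+\frac{k^2}{(2n-1)^2\lambda^2}\Big)^{-1}.$$
The product shows that $H$ is positive and strictly decreasing in $|k|$. Dropping the index and using $4\sin^3\alpha=3\sin\alpha-\sin3\alpha$, we find
$$\lim_{R\to\infty}\frac{8i\mu}{\beta^3}=3e^{i\vartheta}H(\Omega-\omega)-3e^{-i\vartheta}H(\Omega+\omega)-e^{3i\vartheta}H(3\Omega-\omega)+e^{-3i\vartheta}H(3\Omega+\omega).\tag{20}$$

Let $H_n=H(n\Omega-\omega)+H(n\Omega+\omega)$. For $|\omega|\le2\Omega$, monotonicity gives $H_3<H_1$. Since $|\sin3\vartheta|\le3|\sin\vartheta|$,
$$\lim_{R\to\infty}\frac{|\operatorname{Re}\mu|}{\beta^3}=\tfrac18|3H_1\sin\vartheta-H_3\sin3\vartheta|\ge\tfrac38(H_1-H_3)|\sin\vartheta|.\tag{21}$$

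**Theorem 3.** *(a) Let two identical breathers (2) have $0<|\omega|\le2\Omega$ and $\sin\vartheta\ne0$. For all large $R$ and every amplitude $\beta$, we have $P\not\equiv N$.*

*(b) Let $\omega_1\omega_2\ne0$, and let $R$ be large depending on $\lambda,\Omega_1,\omega_1$. Exclude at most six values of $\vartheta_1$ modulo $2\pi$. For any choice of the remaining parameters, $P\equiv N$ is then possible for at most one value of $\chi_1-\chi_2$ modulo $2\pi$.*

*(c) Among all pairs of pulses that omit $-N$, those with $P\not\equiv N$ form an open dense set in the $C^\infty$ topology.*

*Proof.* (a) The coefficient in (19) is $-\frac13\omega^2n\mu e^{i\chi}$. It is nonzero by (21), and $\mu/\beta^3$ does not depend on $\beta$.

(b) The function $\mu_1/\beta_1^3$ is a trigonometric polynomial of degree at most three in $\vartheta_1$. By (20), its coefficient of $e^{i\vartheta_1}$ is nonzero for large $R$, so it has at most six zeros. When $\mu_1\ne0$, the bracket in (19) vanishes for at most one value of $\chi_1-\chi_2$.

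(c) At fixed $y$, problem (4) is the polynomial equation
$$U=A_1+A_2-N-\int_\ell^\xi\!\!\int_\ell^\zeta(U_\xi\cdot U_\zeta)U$$
in $C^1([\ell,L]^2)$. Its linearization is the identity plus a Volterra operator. That operator has norm less than one if the function and its first derivatives are weighted by $e^{-\Lambda(\xi+\zeta)}$ with $\Lambda$ large. By the implicit function theorem, $P(y)$ depends analytically on the loops. This gives openness.

Rescaling the example in (a) provides, for the given $R$, a pair with $P(y_0)\ne N$ at some $y_0$. Join any pair to it by a segment in the coordinate $(s_1+is_2)/(1+s_3)$. Along the segment $P(y_0)-N$ is analytic and not identically zero, so it has finitely many zeros. This gives density. ∎

By Theorem 1(c), these collisions are inelastic at every sufficiently high speed. If the amplitudes are small, Theorem 1(d) shows that the energy given to the wake never returns to the pulses.

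## V. Interaction of rotating breathers at $\omega_1=-\omega_2$

The isospin rotations now have opposite directions, but their contributions to the wake do not cancel.

**Theorem 4.** *Let two breathers (2) differ only in that $\omega_1=-\omega_2=\omega$, with $0<|\omega|\le2\Omega$ and $\sin\vartheta\ne0$. For all large $R$ and every amplitude, we have $P\not\equiv N$.*

*Proof.* Here $n_1=n_2=n$ and $\mu_2=\bar\mu_1$. Formula (19) becomes
$$u(P)=\tfrac13\omega^2ne^{i\chi}(\operatorname{Re}\mu_1)\varrho^5+O(\varrho^7).$$
The coefficient is nonzero by (21). ∎

Theorems 3(a) and 4 include the value $|\omega|=0.5$ used in [1] whenever $\Omega\ge1/4$.

## VI. Interaction of a rotating breather with a sine-Gordon breather

**Theorem 5.** *Let two breathers (2), with common $\lambda,R$ and arbitrary amplitudes, have $\omega_1\ne0$ and $\omega_2=0$. Then $P\equiv N$, and the rotating breather is unchanged in the sense of Lemma 3. The profile $A_2^+$ lies in no meridian plane. There are $c,\tau_1>0$ such that, for large $\gamma$, every $\tau\in[L/\gamma,\tau_1]$ and every meridian plane,*
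$$\sup_{Y\le0,\ y\in\mathbb R}\operatorname{dist}\big(S(\tau,Y,y),\ \text{the plane}\big)\ge c.$$

*Proof.* The first assertions are Lemma 3. Choose $z$ with $b_2(z)\ne0$. By (16) and (18), the azimuth of $A_2^+$ at this point is
$$\chi_2-\tfrac12\omega_1n_1\varrho^2+O(\varrho^4)\pmod\pi.$$
It varies with $y$, so no meridian plane contains $A_2^+$.

The meridian planes form a compact family. Hence $A_2^+$ reaches a distance at least $2c$ from each of them, for some $c>0$. For $\tau\ge L/\gamma$ and $Y\le0$ we have $U=A_2^+$, and $\zeta$ covers $[\ell,L]$. Theorem 1(a) completes the proof, with $C\tau_1^2\le c$. ∎

## VII. Conclusion

At high speed the collision is governed by the loops that the pulses trace on $S^2$. An SG breather retraces its path, so its partner emerges unchanged. A rotating breather encloses area and turns its partner by an angle that depends on $y$. When both rotate, the outgoing curves generically fail to close, and this mismatch generates the wake.

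In [1], passage of SG breathers was seen at the highest of three speeds. Theorem 2 proves it at all sufficiently high speeds, for all pulses of SG type, including those in different meridian planes. Identical rotating breathers merged at every speed tested in [1]. Theorem 1 shows that merging on impact must cease at high speed, while Theorems 3 and 4 show that inelasticity does not. Theorem 5 establishes an asymmetry of the kind reported there for mixed collisions.

The closest analytical results are in 1+1 dimensions.

- Amin, Lim and Yang [5] developed a formal expansion for fast collisions with a flat field space. Amin, Banik, Negreanu and Yang [6] applied it to small oscillons, found elasticity at leading order, and left higher dimensions open.
- Ahlqvist, Eckerle and Greene [3] obtained (4) for kinks with a curved field space. They estimated the error perturbatively during the overlap, which lasts a time of order $1/\gamma$. Estimate (11) is fully nonlinear, includes the transverse direction, and follows the pulses to times of order $\gamma$.
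- Tao [4] discovered the fifth-order displacement of the vacuum for massless wave maps and deduced logarithmic growth of the $\dot H^{1/2}$ norm. Here the displacement is shown to produce a finite relative energy loss in the massive planar model.

Boost-invariant fields between receding projectiles are a familiar idea in nuclear physics. There they are postulated [12,13] or obtained by matching to infinitely thin sources [14]. Theorem 1 derives such a field from smooth finite-energy data at $v<1$. The device of estimating an error that vanishes at $\tau=0$ faster than perturbations can grow is borrowed from the Fuchsian analysis of singularities [10].

The threshold speed is not computed, so the theorems do not decide the outcome at the three speeds of [1]. For large amplitudes they cover bounded proper times, and they neither assume nor prove that an individual breather is long-lived. The statement for infinite time concerns small pulses. Merging and reflection at low speed remain open.

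## References

1. F. Sh. Shokirov, Numerical simulation of breathers interactions in two-dimensional O(3) nonlinear sigma model, arXiv:1608.02178.
2. F. Sh. Shokirov, Stationary and moving breathers in (2+1)-dimensional O(3) nonlinear σ-model, arXiv:1605.01000.
3. P. Ahlqvist, K. Eckerle, B. Greene, Kink collisions in curved field space, arXiv:1411.4631.
4. T. Tao, Ill-posedness for one-dimensional wave maps at the critical regularity, Amer. J. Math. 122 (2000) 451; arXiv:math/9811169.
5. M. A. Amin, E. A. Lim, I-S. Yang, A scattering theory of ultrarelativistic solitons, Phys. Rev. D 88 (2013) 105024.
6. M. A. Amin, I. Banik, C. Negreanu, I-S. Yang, Ultra-relativistic oscillon collisions, arXiv:1410.1822.
7. K. Pohlmeyer, Integrable Hamiltonian systems and interactions through quadratic constraints, Commun. Math. Phys. 46 (1976) 207.
8. C. Gu, On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space, Comm. Pure Appl. Math. 33 (1980) 727.
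9. S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001) 597.
10. S. Kichenassamy, A. D. Rendall, Analytic description of singularities in Gowdy spacetimes, Class. Quantum Grav. 15 (1998) 1339.
11. R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, Duke Math. J. 44 (1977) 705.
12. J. D. Bjorken, Highly relativistic nucleus-nucleus collisions: the central rapidity region, Phys. Rev. D 27 (1983) 140.
13. J.-P. Blaizot, A. Krzywicki, Soft-pion emission in high-energy heavy-ion collisions, Phys. Rev. D 46 (1992) 246.
14. A. Kovner, L. McLerran, H. Weigert, Gluon production from non-Abelian Weizsäcker-Williams fields in nucleus-nucleus collisions, Phys. Rev. D 52 (1995) 6231.
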